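\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BU}{\mathbb{U}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tZ}{\widetilde{\mathcal{Z}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\tm}{\operatorname{tm}}
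\newcommand{\Symb}{\mathit{Symb}}
\newcommand{\DM}{\mathit{DM}}
\newcommand{\Ho}{\mathit{Ho}}
\newcommand{\ts}{\otimes}
\newcommand{\vphi}{\varphi}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bvphi}{\boldsymbol{\varphi}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\sss}[1]{\par\bigskip\noindent(#1)\ }
\newcommand{\Proof}{\par\smallskip{\it Proof.}\quad}

\begin{document}

\title{\bf Quasi DG categories and Voevodsky's motivic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using quasi DG categories and Bloch's cycle complexes, Hanamura defined a
category $\cD(S)$ of mixed motives over a quasi-projective variety $S$.
We prove that $\cD(S)$ is a full triangulated subcategory of the category of
modules over the motivic cohomology spectrum of $S$, integrally and over any
field. Up to direct summands it consists of all constructible motives in
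characteristic zero, and also over a perfect field of characteristic $p$ once
$p$ is inverted. We also construct the triangulated category of a quasi DG
category without any general position axiom, and determine when Hanamura's
cone construction is valid.
\end{abstract}

In this paper we identify the category of mixed motivic sheaves that Hanamura
built from algebraic cycles in [Ha-1] and [Ha-2], and we strengthen the
categorical theorem on which its construction rests.

Let $S$ be a quasi-projective variety over a field $k$. To smooth varieties $X$,
$Y$ with projective maps to $S$, [Ha-2] attaches a complex $F(X,Y)$ which
computes the higher Chow groups of $X\times_SY$. In place of a composition law
there is a diagram
$$F(X,Y)\ts F(Y,Z)\xleftarrow{\ \tau\ }F(X,Y,Z)\xrightarrow{\ \vphi\ }F(X,Z)$$
with $\tau$ a quasi-isomorphism, and there are similar diagrams for longer
sequences. We write $\psi=\vphi\tau^{-1}$ for the product on cohomology. Such a
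structure is axiomatized in [Ha-1] as a {\it quasi DG category} $\cC$. The Main
Theorem there assumes that $\cC$ also has diagonal extensions and a notion of
proper intersection (conditions (iv) and (v)), and concerns the homotopy category
$\Ho(\cC^\Delta)$ of {\it $C$-diagrams} in $\cC$. It asserts that this category
is triangulated, and that the morphisms $X[m]\to Y[n]$ form the group
$H^{n-m}F(X,Y)$, with composition $\psi$. For the quasi DG category $\Symb(S)$ of
cycles one obtains $\cD(S)=\Ho(\Symb(S)^\Delta)$.

Our first theorem removes the auxiliary hypotheses and describes
$\Ho(\cC^\Delta)$. By a {\it Segal DG category} we mean just the complexes
$F(X_0,\dots,X_n)$ with commuting maps $\tau$, $\vphi$ and with units on
cohomology, see (1.4).
\bigskip

{\bf Main Theorem A.}\quad{\it
{\rm(I)} To every Segal DG category $\cC$ there is attached a triangulated
category $\cT(\cC)$ with a DG enhancement. It is generated by objects $h_X$,
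$X\in\cC$, such that
$$\Hom_{\cT(\cC)}(h_X[m],h_Y[n])=H^{n-m}F(X,Y),$$
with composition given by $\psi$.

{\rm(II)} If $\cC$ is a quasi DG category with {\rm(iv)} and {\rm(v)}, there is a
fully faithful functor $\Ho(\cC^\Delta)\to\cT(\cC)$ which commutes with shifts
and sends $X$ to $h_X$.

{\rm(III)} If moreover $H^iF(X,Y)=0$ for all $X$, $Y$ and all $i>0$, this functor
is an equivalence of triangulated categories. If this vanishing fails, the cone
construction of {\rm[Ha-1]} does not define a triangulated structure.}
\bigskip

Thus the assertion of [Ha-1] that $\Ho(\cC^\Delta)$ is triangulated needs a
correction: the vanishing must be assumed, and cones must be formed from suitable
representatives, see (2.5). In (2.7) we give an example where $\Ho(\cC^\Delta)$ has
no triangulated structure at all. The vanishing holds for $\Symb(S)$.

The second theorem is the principal result. Let $\DM(S)$ be the category of
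modules over the motivic cohomology spectrum in the stable motivic homotopy
category of $S$, and $\DM_c(S)$ the subcategory of constructible, that is
compact, objects. The sign $\natural$ denotes idempotent completion.
\bigskip

{\bf Main Theorem B.}\quad{\it Let $S$ be a quasi-projective variety over any
field $k$.

{\rm(I)} There is a fully faithful triangulated functor $\cD(S)\to\DM_c(S)$. For
$X$ smooth and $p:X\to S$ projective, it sends $h(X/S)(r)$ to $p_*\ZZ(r)$.

{\rm(II)} If $k$ has characteristic zero, the essential image is the triangulated
subcategory generated by the objects $f_!\ZZ(r)$, for all quasi-projective
$f:T\to S$ and $r\in\ZZ$. In particular $\cD(S)^\natural\simeq\DM_c(S)$.

{\rm(III)} If $k$ is perfect of characteristic $p>0$, then
$\cD(S)[1/p]^\natural\simeq\DM_c(S,\ZZ[1/p])$.}
\bigskip

It follows that in characteristic zero the categories $\cD(S)$ themselves carry
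the six operations, see (4.4). Perfectness cannot be dropped in (III). The
inversion of $p$ can be dropped if varieties over $k$ have projective resolutions
of singularities. Such resolutions have recently been announced (see [Rep]), but
we do not rely on this, and we state the integral form of (III) only
conditionally.

For $S=\Spec k$ and rational coefficients, Hanamura's and Voevodsky's categories
were compared by Bondarko [Bo]. For $S$ smooth over a perfect field, Levine [Le-3]
gave a different DG model for the subcategory generated by schemes which are
smooth and projective over $S$. For general $S$ over a perfect field, Jin [Ji]
identified the Chow motives of Corti and Hanamura [CH] with the weight zero part
of $\DM_c(S,\mathbb Q)$. His theorem concerns the groups $H^0F(X,Y)$ and their
composition. We know of no earlier functor between $\cD(S)$ and $\DM(S)$ when
$\dim S>0$.

Such a functor requires a cycle class map which respects restriction,
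intersection and push-forward coherently, for all sequences of varieties at once.
We obtain it as follows. At each variety of a sequence these operations form a
zigzag with no relations, so the zigzag can be realized by motivic sheaves, and
exterior products take care of the whole sequence. Cohomology with supports in a
cycle is concentrated in one degree, so the comparison with cycles involves no
further homotopies.

The last device is the one used for cycle class maps by Bloch [Blo] and by Geisser
and Levine [GL]. Segal DG categories are a variant of notions of Leinster [Lei] and
Bacard [Ba], and the strictification in \S1 is a form of the cobar construction,
compare [RZ]. Twisted complexes are due to Bondal and Kapranov [BK], and the role
of vanishing in positive degrees is familiar for DG categories from [Bo] and
[Le-3].

Conventions are collected in \S0. Main Theorem A is proved in \S\S1 and 2, and Main
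Theorem B in \S\S3 and 4. From [Ha-2] we use the construction of the quasi DG
category $\Symb(S)$. From [Ha-1] we use the construction of $\cC^\Delta$, as
recalled in (2.1) and (2.5), but not the assertion that $\Ho(\cC^\Delta)$ is
triangulated. Statements and numbering refer to the arXiv versions.

\setcounter{section}{-1}
\section{Basic notions.}

\sss{0.1}{\it Signs.}\quad
We follow [Ha-1]: $d(a\ts b)=(-1)^{|b|}da\ts b+a\ts db$, and the product $uv$ or
$u\cdot v$ of two morphisms in a DG category means first $u$, then $v$. The complex
$M[1]$ has differential $-d$. For $f:M\to N$ the triangle formed by $f$, the
inclusion into $\Cone(f)=M[1]\oplus N$, and the projection is distinguished.

\sss{0.2}{\it \v Cech and cubical totalization.}\quad
Let $(U_J)$ be a finite ordered family of open subsets of a scheme $V$. For a set
$\Lambda$ of indices put $U_\Lambda=\bigcap_{J\in\Lambda}U_J$, so that
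$U_\emptyset=V$. Let $\square^m$ be the algebraic $m$-cube. Suppose that complexes
$G(\Lambda,m)$ are attached to the schemes $U_\Lambda\times\square^m$, with
restriction maps in $\Lambda$ and faces and degeneracies in $m$. We write $\Tot G$
for the direct sum of the quotients $G(\Lambda,m)/(\text{degenerate elements})$,
with degrees raised by $|\Lambda|-m$ and with the total differential.

The degenerate elements form a natural direct summand, so $\Tot$ preserves
quasi-isomorphisms. It is functorial for refinements: if $\nu$ is order preserving
and $U'_{J'}\subset U_{\nu(J')}$, the new component at $\Lambda'$ is the
restriction of the component at $\nu(\Lambda')$ when $\nu$ is injective on
$\Lambda'$, and is zero otherwise. Exterior products
$G(\Lambda,m)\ts G'(\Lambda',m')\to G''(\Lambda\amalg\Lambda',m+m')$ induce
products on $\Tot$, compatibly with associativity and with refinements.

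\sss{0.3}{\it DG categories with units on cohomology.}\quad
Let $\cA$ be a small DG category without units, and $\cA^+$ the result of
adjoining units. An $\cA$-module $M$ consists of complexes $M(x)$ with associative
actions $\cA(x,y)\ts M(y)\to M(x)$. Let $D(\cA)$ be the derived category of
modules, that is, the usual derived category of $\cA^+$. When necessary we regard
it as a stable $\infty$-category. Restriction along a DG functor which is
bijective on objects and a quasi-isomorphism on morphisms is an equivalence of
derived categories. Put
$$h_y=\cA(-,y),\qquad h_y^+=\cA^+(-,y),\qquad \ZZ_y=h_y^+/h_y,$$
and let $\cT(\cA)\subset D(\cA)$ be the strictly full triangulated subcategory
generated by the $h_y$.
\medskip

{\bf Lemma.}\quad{\it Suppose that the graded category $H^*\cA$ has units $1_y$.
For $M\in\cT(\cA)$ we have $\Hom(\ZZ_y,M)=0$, and $f\mapsto f(1_y)$ is a bijection
$\Hom(h_y,M)\to H^0M(y)$.}

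\Proof
Right multiplication by a cocycle representing $1_y$ is a map $h_y^+\to h_y$ whose
restriction to $h_y$ is a quasi-isomorphism. So the triangle
$h_y\to h_y^+\to\ZZ_y$ splits, and $\Hom(\ZZ_y,M)$ injects into
$\Hom(h_y^+,M)=H^0M(y)$. Its image is killed by $1_y$. It is therefore zero for
$M=h_z[n]$, hence for all $M\in\cT(\cA)$. Consequently the map $h_y^+\to h_y$
above, whose fibre is isomorphic to $\ZZ_y$, induces a bijection
$\Hom(h_y,M)\to H^0M(y)$. This bijection is evaluation at $1_y$.

\section{The triangulated category $\cT(\cC)$.}

\sss{1.1}{\it Words and systems.}\quad
Fix a set of objects and an integer $\ell\ge1$. A {\it word of height $\ell$} from
$x_0$ to $x_n$ is a sequence
$$w=(x_0,x_1^{z_1},\dots,x_{n-1}^{z_{n-1}},x_n),\qquad n\ge1,$$
in which each interior letter has a {\it state} $z_i\in\{0,\dots,2\ell-1\}$. If
$z_i$ is odd, let $\lambda_iw$ and $\mu_iw$ be the words obtained by lowering and
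by raising $z_i$ by one. A letter which reaches the state $2\ell$ is deleted. If
$w$ ends where $w'$ begins, $w\circ w'$ is their concatenation, with the common
letter in state $0$.

A {\it system} $T$ of height $\ell$ consists of complexes $T(w)$ and maps of
complexes
$$\lambda_i:T(w)\to T(\lambda_iw),\quad \mu_i:T(w)\to T(\mu_iw),\quad
\times:T(w)\ts T(w')\to T(w\circ w').$$
We require that maps attached to different letters commute, and that $\times$ be
associative and commute with the $\lambda_i$ and $\mu_i$.

\sss{1.2}{\it The DG category $\cA_T$.}\quad
Let $i_1<\dots<i_o$ be the positions of odd state in $w$, where $o=o(w)$. For
$u\in T(w)$ let $[u]$ be a copy of $u$ of degree $|u|-o(w)$. Let $\cA_T(x,y)$ be
the direct sum of these shifted groups over all words from $x$ to $y$. With
$\partial$ the differential of $T(w)$ and $v\in T(w')$, put
\begin{align*}
d[u]&=[\partial u]+\sum_{j=1}^{o}(-1)^{|u|+j-1}
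\bigl([\mu_{i_j}u]-[\lambda_{i_j}u]\bigr),\\
[u][v]&=(-1)^{o(w')\deg[u]}[u\times v].
\end{align*}
These are the Koszul signs for $[u]=\epsilon_{i_o}\cdots\epsilon_{i_1}u$, where
$\epsilon_i$ has degree $-1$ and $d\epsilon_i=\mu_i-\lambda_i$. Hence $d^2=0$, the
product is associative, and the Leibniz rule holds. So $\cA_T$ is a DG category
without units, functorial in $T$.

\sss{1.3}{\bf Lemma.}\quad{\it If all the $\lambda_i$ are quasi-isomorphisms, so is
the inclusion $T(x,y)\to\cA_T(x,y)$.}

\Proof
Filter $\cA_T(x,y)$ by the number of letters. This filtration is increasing and
exhaustive. Filter each graded quotient by $\sum\lfloor z_i/2\rfloor$, which takes
finitely many values. Only $\partial$ and the $\lambda_i$ survive. What remains for
words with $n+1$ letters is a sum of total complexes of $(n-1)$-dimensional cubes
with edges $\lambda_i$. These are acyclic for $n\ge2$.

\sss{1.4}{\bf Definition.}\quad A {\it Segal DG category} $\cC$ consists of a set of
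objects, complexes of free abelian groups $F(X_0,\dots,X_n)$ for $n\ge1$, and for
$0<i<n$ maps of complexes
\begin{align*}
\tau_i&:F(X_0,\dots,X_n)\to F(X_0,\dots,X_i)\ts F(X_i,\dots,X_n),\\
\vphi_i&:F(X_0,\dots,X_n)\to F(X_0,\dots,X_{i-1},X_{i+1},\dots,X_n).
\end{align*}
We require that the $\tau_i$ be quasi-isomorphisms, that operations at different
letters commute, and that the graded category $H^*F$, with product $\psi$, have
units.
\medskip

The last condition is clearly necessary for Main Theorem A (I). A quasi DG category
with (iv) and (v) is a Segal DG category, by [Ha-1, (1.2)] and the Remark to (v) in
[Ha-1, (1.6)].

A Segal DG category gives a system of height one. Cut $w$ at its letters of state
$0$, let $T(w)$ be the tensor product of the complexes $F$ of the pieces, and put
$\lambda_i=\tau_i$, $\mu_i=\vphi_i$. Define
$$\cA(\cC)=\cA_T,\qquad\cT(\cC)=\cT(\cA_T).$$
As a graded category, $\cA(\cC)$ is free on the shifted groups $F(X_0,\dots,X_n)$.
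For $u$ in this group, with $\tau_iu=\sum u'\ts u''$, we have
\begin{equation}
d[u]=[\partial u]+\sum_{i}(-1)^{|u|+i-1}\Bigl([\vphi_iu]
-\sum(-1)^{(|u'|+i-1)(n-i-1)}[u'][u'']\Bigr).\tag{1.4.a}
\end{equation}

\sss{1.5}{\bf Proof of Main Theorem A (I).}\quad
Tensoring with a complex of free abelian groups preserves quasi-isomorphisms, so
(1.3) gives $H^*\cA(\cC)=H^*F$. Formula (1.4.a) for a cocycle $u\in F(X,Y,Z)$ shows
that the product on $H^*\cA(\cC)$ is $\psi$. By (0.3), the morphisms
$h_X[m]\to h_Y[n]$ are exactly the right multiplications by the classes in
$H^{n-m}F(X,Y)$. This proves the assertion.

\sss{1.6}{\it Remark.}\quad
Let $\cC'\subset\cC$ be given by a subset of the objects, and suppose that each
object of $\cC$ is a finite direct sum of objects of $\cC'$ in the category $H^0F$.
Then restriction of modules is an equivalence $\cT(\cC)\to\cT(\cC')$. Indeed, the
$h_X$ with $X\in\cC'$ generate both sides and correspond to each other by (1.3), and
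their morphisms correspond by (0.3).

\section{$C$-diagrams as twisted modules.}

In this section $\cC$ is a quasi DG category with (iv) and (v), and $\cA=\cA(\cC)$.

\sss{2.1}{\it The category $\Ho(\cC^\Delta)$.}\quad
A {\it multi-sequence} $I=(M_1;\dots;M_t)$ consists of $t$ blocks, each a non-empty
finite increasing sequence of integers. We need only $t\le3$. The first and last
elements of a block $M$ are $\init M$ and $\tm M$. Let $m_0,\dots,m_n$ be all the
entries of $I$ in order; we assume $n\ge1$. Given sequences of objects
$(K_1^m),\dots,(K_t^m)$, an entry $m$ of the $j$-th block stands for $K_j^m$, and so
we have a complex $F(I)$. For $u\in F(I)$ put
$$g(I)=m_n-m_0-n+1,\qquad\gamma(I)=g(I)+t-2,\qquad\deg_1u=|u|+\gamma(I).$$
For $0<i<n$ let $I'$ and $I''$ be the parts of $I$ ending and beginning at position
$i$. They have $t'$ and $t''$ blocks, where $t'+t''=t+1$. If
$\tau_iu=\sum u'\ts u''$, put
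$$\bvphi_iu=(-1)^{|u|+\gamma(I')}\vphi_iu,\qquad
\bsigma_iu=\sum(-1)^{\gamma(I'')\deg_1u'}u'\ts u''.$$
On $\bigoplus_IF(I)$ let $\delta=\partial+\sum\bvphi_i$, the sum being over the
interior positions which are not alone in their block. We use the following
definitions and facts from [Ha-1].
\smallskip

(a) [Ha-1, (2.4)]\quad A $C$-diagram $K$ is a sequence of objects $K^m$, almost all
zero, with a family $f_K=(f_K(I))$ indexed by the multi-sequences with $t=1$, such
that $\deg_1f_K=0$, $\delta f_K=0$ and $\bsigma_if_K(I)=f_K(I')\ts f_K(I'')$.
\smallskip

(b) [Ha-1, (2.6), proof of (3.9.1)]\quad Let $t\ge2$, and let $K$ and $L$ be the
$C$-diagrams of the first and last blocks. A family $u=(u(I))$ is {\it consistent}
if $\bsigma_iu(I)$ equals $f_K(I')\ts u(I'')$ for $i$ in the first block, and
$u(I')\ts f_L(I'')$ for $i$ in the last. The complex $\BF(K,L)$ consists of the
consistent families $u(M;N)$ which satisfy a general position condition, with degree
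$\deg_1$ and differential $\delta$. The morphisms $K\to L$ in $\Ho(\cC^\Delta)$ form
the group $H^0\BF(K,L)$.

The families supported on $\init N-\tm M\ge j$ form subcomplexes $\BF^{\ge j}$. The
map $u\mapsto(u(m;n))_{n-m=j}$ is a quasi-isomorphism from
$\BF^{\ge j}/\BF^{\ge j+1}$ to $\bigoplus_{n-m=j}F(K^m,L^n)$, where the degrees of
the latter are raised by $j$.
\smallskip

(c) [Ha-1, (3.3), (3.4)]\quad Let $u\in\BF(K,L)$ and $v\in\BF(L,Q)$ be cocycles of
degree $0$. There are a cocycle $\sum u_a\ts v_a$ cohomologous to $u\ts v$, and a
consistent family $W=(W(M;N;R))$ with $\deg_1W=0$ and $\delta W=0$, such that
$\bsigma_iW(I)=\sum u_a(I')\ts v_a(I'')$ for $i$ in the middle block. The composite
$u\cdot v$ is represented by
$$(\Pi W)(M;R)=\sum_j(-1)^j\vphi_{L^j}W(M;\{j\};R).$$
(Take $\sum u_a\ts v_a$ in the restricted tensor product. In [Ha-1, (3.4)] it is a
single tensor, and the proof for a sum is the same.)
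\smallskip

(d) [Ha-1, (3.14)]\quad The diagram $K[1]$ is obtained by lowering all indices by
one. The shift of a morphism is represented by the negative of the reindexed family.

\sss{2.2}{\it Matrices.}\quad
Right multiplication by $b\in\cA(X,Y)$ is a map $h_X[-m]\to h_Y[-n]$ of degree
$\deg b+n-m$. The differential of this map is right multiplication by $(-1)^ndb$. Let
$\Mat(K,L)=\bigoplus_{m,n}\cA(K^m,L^n)$, with this degree and this differential,
which we again denote by $d$.

For $u\in F(I)$ put
$$\|u\|=|u|+g(I),\qquad s(u)=\sum_{0<j<n}(m_j-m_0)+m_n\|u\|,$$
$$\eta(M)=|M|-1,\quad\eta(M;N)=|M|-1+\tm N,\quad\eta(M;N;R)=|M|+|R|.$$
Let $\tw u$ be the matrix with the single entry $(-1)^{s(u)}[u]$ in position
$(m_0,m_n)$. It has degree $\|u\|$. Put $\hat u=(-1)^{\eta(I)}\tw u$, extend this
additively to families, and write $q_K=\hat f_K$. On $\Mat(K,L)$ define
$$Dx=dx+xq_L-(-1)^{\deg x}q_Kx.$$

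\sss{2.3}{\bf Proposition.}\quad{\it For a $C$-diagram $K$, a consistent family
$u=(u(M;N))$, and $W$ as in {\rm(2.1)(c)}, we have
$$dq_K+q_Kq_K=0,\qquad D\hat u=\widehat{\delta u},\qquad
D\hat W=\widehat{\Pi W}-\sum\hat u_a\hat v_a .$$}

\Proof
Congruences are modulo $2$. Let $u\in F(I)$, $g'=g(I')$ and $g''=g(I'')$. Since
$g'+g''=g(I)+1$, we have
\begin{gather*}
s(\partial u)\equiv s(u)+m_n,\qquad s(\vphi_iu)\equiv s(u)+m_n+(m_i-m_0),\\
s(u')+s(u'')\equiv s(u)+m_n+(n-i)(m_i-m_0)+(m_n-m_i)\|u'\|.
\end{gather*}
Substituting in (1.4.a) gives
$$d\tw u=\tw{\partial u}+\sum_i(-1)^{|u|+g'}\Bigl(\tw{\vphi_iu}
-\sum(-1)^{\|u'\|g''}\tw{u'}\tw{u''}\Bigr).$$
Note that $|u|+g'\equiv\|u\|+1+g''$. We apply this to the components of the three
families.

Consider first the terms with $\vphi_i$. If $i$ is not alone in its block, deleting
it changes $\eta$ by $t'$ modulo $2$. As $\gamma(I')\equiv g'+t'$, the contribution
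to $d\hat u$ is $\widehat{\bvphi_iu}$. Otherwise $I=(M;\{j\};R)$ and $\|u\|=-1$. Then
$\widehat{\vphi_iu}$ occurs with the exponent $g''+|R|+1+m_n\equiv j$. These terms
add up to $\widehat{\Pi W}$.

For the other terms write now $\bsigma_iu=\sum u'\ts u''$. The coefficient of
$\hat u'\hat u''$ in $d\hat u$ is $-(-1)^\chi$, where
$$\chi\equiv\|u\|+1+(1+t')g''+t''\deg_1u'+\eta(I)+\eta(I')+\eta(I'').$$
The sum of the three values of $\eta$ is $\equiv g''+t''$ if $t'=2$, and is even
otherwise. If $t'=1$, then $\deg_1u'=0$ and the coefficient is $(-1)^{\|u\|}$. If
$(t',t'')=(2,1)$, then $\deg_1u'=\|u\|$. If $(t',t'')=(2,2)$, then $\|u\|=-1$. If
$(t',t'')=(3,1)$, then $\|u\|=-1$ and $\deg_1u'=0$. In these three cases the
coefficient is $-1$. Summing over $I$ we get $dq_K=-q_Kq_K$ and
$$d\hat u=\widehat{\delta u}+(-1)^{\|u\|}q_K\hat u-\hat uq_L,\qquad
d\hat W=\widehat{\Pi W}-q_K\hat W-\hat Wq_Q-\sum\hat u_a\hat v_a,$$
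as required.

\sss{2.4}{\bf Proof of Main Theorem A (II).}\quad
Let $\hat K$ be $\bigoplus_mh_{K^m}[-m]$, with right multiplication by $q_K$ added to
the differential. By (2.3) this is an $\cA$-module. It lies in $\cT(\cC)$ because
$q_K$ is strictly triangular. Define $\hat K^+$ in the same way from the modules
$h^+_{K^m}$, for the finitely many non-zero $K^m$. It is a finite extension of
shifted free modules, so $\Hom_{D(\cA)}(\hat K^+,\hat L)=H^0(\Mat(K,L),D)$. The
quotient $\hat K^+/\hat K$ is a sum of shifts of modules $\ZZ_X$. Hence by (0.3)
$$\Hom_{D(\cA)}(\hat K,\hat L)=H^0(\Mat(K,L),D).$$

By (2.3), $u\mapsto\hat u$ is a map of complexes $\BF(K,L)\to(\Mat(K,L),D)$. Filter
the target by the difference $n-m$ of the matrix indices. The map preserves the
filtrations, and on graded quotients it is $u\mapsto(\pm[u(m;n)])$. By (2.1)(b) and
(1.3) it is a quasi-isomorphism.

The map $u\ts v\mapsto\hat u\hat v$ commutes with the differentials. So the third
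identity of (2.3) shows that our bijections on morphisms preserve composition, and
therefore also identities. Thus $K\mapsto\hat K$ is a fully faithful functor.

Lowering all indices by one changes $s(u)$ by $\|u\|$. It does not change $\eta$ for
$t=1$, and changes it by one for $t=2$. Hence $q_{K[1]}=-q_K$, that is,
$\widehat{K[1]}=\hat K[1]$. By (2.1)(d) this equality is natural in $K$.

\sss{2.5}{\it Cones.}\quad
Call a cocycle $u\in\BF(K,L)$ of degree $0$ {\it one-sided} if it lies in
$\BF^{\ge0}$. We restate the cone construction of [Ha-1, (3.7), (3.15)] in a
convenient form.

Let $\cC^\oplus$ have as objects those of $\cC$ together with the pairs $(X_1,X_2)$
of objects of $\cC$. A {\it colouring} of a sequence of such objects chooses one
member of each pair. For a sequence of objects of $\cC^\oplus$ let
$$F^\oplus=\bigoplus F(\text{first piece})\ts\dots\ts F(\text{last piece}).$$
The sum is over all ways of breaking the sequence at interior letters and colouring
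each piece, such that the two colours at each break are different. The summands
without breaks are called {\it primary}. At a break let $\tau_i$ be the inclusion of
the summand and $\vphi_i=0$. At other letters use the maps of $\cC$. These operations
commute, and the $\tau_i$ are quasi-isomorphisms. So we get a DG category
$\cA^\oplus\supset\cA$ to which (1.3) and (2.3) apply. The additivity axiom of $\cC$
provides maps $\theta:F^\oplus\to F$, lying over $(X_1,X_2)\mapsto X_1\oplus X_2$,
which are quasi-isomorphisms and commute with $\tau$ and $\vphi$ [Ha-1, (3.7)].

Put $C^m=(K^{m+1},L^m)$. To a colouring of a sequence $M$ attach a primary element as
follows. It is $f_K(M+1)$ for the constant colour $1$, and $f_L(M)$ for the constant
colour $2$. It is $u(M'+1;M'')$ if the colour is $1$ on an initial part $M'$ and $2$
on the remainder $M''$. For all other colourings it is zero. Let $f_C(M)$ be the sum,
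over all summands of $F^\oplus$, of the tensor products of these elements.

The components $u(M;N)$ which occur here are exactly those with $\tm M\le\init N$, and
the reindexing preserves $\gamma$. So {\it if $u$ is one-sided}, the primary elements
form a $\delta$-closed family. For factors with $\deg_1u_j=0$ one has
$$\delta(u_1\ts\dots\ts u_c)=\sum_j(-1)^{|u_{j+1}|+\dots+|u_c|}
u_1\ts\dots\ts\delta u_j\ts\dots\ts u_c .$$
Hence $\delta f_C=0$. The condition on $\bsigma_if_C$ follows from those for $f_K$,
$f_L$ and $u$. Thus $C$ is a $C$-diagram in $\cC^\oplus$.

Similarly, take the cocycle representing $\mathrm{id}_L$, give its second block the
colour $2$, and add its tensor products on the right with primary elements of $C$.
This is a consistent cocycle $\alpha:L\to C$. Starting from $\mathrm{id}_{K[1]}$, with
colour $1$ on the first block and tensor products on the left, we get
$\beta:C\to K[1]$. The {\it standard triangle} of [Ha-1] is
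$$K\xrightarrow{\ u\ }L\xrightarrow{\ \alpha(u)\ }C_u\xrightarrow{\ \beta(u)\ }K[1],
\qquad C_u=\theta C,\quad\alpha(u)=\theta\alpha,\quad\beta(u)=\theta\beta .$$

{\bf Proposition.}\quad{\it If $u$ is one-sided, there is an isomorphism
$\widehat{C_u}\cong\Cone(-\hat u)$ in $D(\cA)$ under which $\alpha(u)$ and $\beta(u)$
become the inclusion and the projection.}

\Proof
The maps $\theta$ define a DG functor $\cA^\oplus\to\cA$. Define a second functor
$\kappa$ from $\cA^\oplus$ to the category of matrices over $\cA$. It sends a primary
generator $[v]$ to $[v]$, placed in the entry given by its first and last colours, and
it kills the other generators. By (1.4.a) it commutes with $d$. The only point to
check is that splitting a generator at its unique break gives a product of two primary
generators with non-matching colours, and such a product of matrices is zero.

Let $P$ be a $C$-diagram in $\cC^\oplus$, and let $P^\sharp$ be its twisted
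$\cA^\oplus$-module, restricted to $\cA$. Let $P^\kappa$ be the sum of the modules
$h_X[-m]$, for $X$ a member of $P^m$, twisted by $\kappa(q_P)$. The two functors give
maps of $\cA$-modules
$$\widehat{\theta P}\xleftarrow{\ \theta\ }P^\sharp\xrightarrow{\ \kappa\ }P^\kappa,$$
natural for consistent cocycles. Filtering by $m$ and using (1.3), we see that both
are quasi-isomorphisms. If $P$ is a diagram in $\cC$, both are left inverse to the
inclusion $\hat P\to P^\sharp$, so they agree in $D(\cA)$. We may therefore replace
$\widehat{C_u}$ by $C^\kappa$, and the two maps by $\kappa(\hat\alpha)$ and
$\kappa(\hat\beta)$.

The diagonal entries of $\kappa(q_C)$ are $q_{K[1]}$ and $q_L$. When $u(M;N)$ is
regarded as an element on the single block $(M-1)\cup N$, the number $s$ changes by
$|N|-1+\tm N$ and $\eta$ changes by $|N|-\tm N$. The sum is odd, so the off-diagonal
entry is $-\hat u$, and $C^\kappa=\Cone(-\hat u)$. Finally, $\kappa$ keeps only the
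primary parts of $\alpha$ and $\beta$. These represent identities, so by (2.4) they
give the inclusion and the projection.

\sss{2.6}{\bf Proof of Main Theorem A (III).}\quad
Suppose that $H^iF=0$ for $i>0$. By (2.1)(b), the cohomology of $\BF(K,L)/\BF^{\ge0}$
lies in negative degrees. So every morphism has a one-sided representative, and we
form standard triangles from these. Identify $\widehat{K[1]}$ with $\hat K[1]$ by
$-\mathrm{id}$. By (2.5), standard triangles then go to distinguished triangles. The
essential image of $K\mapsto\hat K$ contains the $h_X$ and is closed under shifts and
cones, so it is all of $\cT(\cC)$. Every distinguished triangle is determined up to
isomorphism by its first arrow, and hence comes from a standard one. Thus
$\Ho(\cC^\Delta)$ is triangulated, and the functor is a triangulated equivalence.

Suppose on the contrary that $0\ne u\in H^iF(X,Y)$ with $i>0$. View $u$ as a morphism
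$X\to Y[i]$. Any representative has the single component $u(0;-i)$, which does not
occur in the cone. So $C_u=C_0$, and $\alpha(u)=\alpha(0)$ is a split monomorphism by
(2.5). Hence $u\cdot\alpha(u)\ne0$, which is impossible in a distinguished triangle.

\sss{2.7}{\bf Example.}\quad
Let $R=\ZZ\oplus\ZZ\xi\oplus\ZZ\zeta$, with $\xi$, $\zeta$ of degree one, all their
products zero, and $d=0$. Let $\cC$ be the DG category with objects $\ZZ^n$ and
$F(X,Y)=\Hom(X,Y)\ts R$. It is a quasi DG category with (iv) and (v), by
[Ha-1, (1.8)]. We claim that $\Ho(\cC^\Delta)$ admits no triangulated structure.

For degree reasons a $C$-diagram is just a bounded complex of groups $\ZZ^n$. There is
a DG functor $\cA\to\cC$ which kills the generators with more than two letters, and it
is a quasi-isomorphism by (1.3). So by (2.4) the morphisms $K\to L$ form the group
$H^0(\Hom^\bullet(K,L)\ts R)$. Regard $\xi$ and $\zeta$ as morphisms $\ZZ\to\ZZ[1]$.
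For a morphism $g=g_0+g_1\xi+g_2\zeta:K\to\ZZ$, each of the equations $g\cdot\xi=0$ and
$g\cdot\zeta=0$ is equivalent to $g_0=0$. In a triangulated category we could take for
$g$ the fibre of $\xi$, and conclude that $\zeta$ factors through $\xi$. This is false,
since $\End(\ZZ[1])=\ZZ$.

\section{Cycle complexes and motivic sheaves.}

From now on schemes are quasi-projective over $k$, and smooth varieties are
equidimensional.

\sss{3.1}{\it The quasi DG category $\Symb(S)$.}\quad
We recall the construction of [Ha-2, \S\S1, 2] in the language of \S1. A {\it simple
symbol} is a pair $x=(X,r)$, where $X$ is smooth with a projective map $p:X\to S$, and
$r\in\ZZ$. Symbols are finite direct sums of simple ones, and $h(X/S)(r)=x[-2r]$. For
each $X$ one fixes a projective compactification $\bar X$, possibly singular. Our
arguments apply to any choice.

Let $w$ be a word of height two in simple symbols $x_i=(X_i,r_i)$, and $d_i=\dim X_i$.
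Let $V_w$ be the product over $k$ of the following factors, one for each letter: $X_i$
at the two ends, $X_i\times X_i$ in states $0$ and $1$, $X_i$ in state $2$, and
$\bar X_i$ in state $3$.

The two ends and the letters of state $\le2$ are called {\it joints}. Two consecutive
joints bound a {\it segment} $J$. The coordinates of $J$ are those of its two joints and
of its letters of state $3$; from a joint $X_i\times X_i$ we take only the coordinate
facing $J$. Let $A_J\subset V_w$ be the locus where the coordinates of $J$ lie in the
respective $X_i$ and have a common image in $S$. It is closed, because the fibre product
of these $X_i$ over $S$ is proper over the first one. Put $U_J=V_w-A_J$ and
$$e(w)=r_0+d_n-r_n+\sum_{z_i\le1}d_i .$$
For a set $\Sigma$ of letters of state $1$, let $\Delta_\Sigma\subset V_w$ be the locus
where their factors are diagonal. A closed set $W\subset U_\Lambda\times\square^m$ is
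{\it admissible} if
$$\dim W\cap(\Delta_\Sigma\times\Phi)\le e(w)-\sum_{i\in\Sigma}d_i+\dim\Phi$$
for all $\Sigma$ and all faces $\Phi$ of $\square^m$, including $\Sigma=\emptyset$ and
$\Phi=\square^m$.

Let $\cZ(w)$ be the totalization (0.2) of the groups of $(e(w)+m)$-dimensional cycles on
$U_\Lambda\times\square^m$ with admissible support. These complexes form a system of
height two, by the usual compatibilities of operations on cycles [Fu, Chapters 1, 6].
The structure maps are as follows.
\smallskip

$\bullet$\quad In state $1$, $\lambda_i$ is the inclusion, and $\mu_i$ is the Gysin
pull-back along the diagonal of $X_i$.

$\bullet$\quad In state $3$, $\lambda_i$ is restriction to $X_i\subset\bar X_i$, with
the refinement which splits a segment in two. The map $\mu_i$ restricts to the open sets
pulled back from $V_{\mu_iw}$ and pushes forward along $\bar X_i$.

$\bullet$\quad The product is the exterior product of cycles.
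\smallskip

If all states are $2$ or $3$, then $\cZ(w)$ is a \v Cech cycle complex of [Ha-2]. In
general cut $w$ at its letters of state $\le1$ into $w_1,\dots,w_c$, and let
$$\cH(w)\subset\cZ(w_1)\ts\dots\ts\cZ(w_c)$$
be the restricted tensor product. It is spanned by the tensors of irreducible cycles
which intersect properly along the letters of state $1$. The $\cH(w)$ form a system of
height two, and the exterior product is a map of systems $\cH\to\cZ$.

The complex $F(x_0,\dots,x_n)$ of [Ha-2] is the total complex of the $\cH(w)$ with
states in $\{1,2,3\}$. At each interior letter one takes the cone, shifted by $-1$, of
$$(\mu_i,-\lambda_i):\ \cH(\cdots x_i^1\cdots)\oplus\cH(\cdots x_i^3\cdots)
\longrightarrow\cH(\cdots x_i^2\cdots).$$
The map $\tau_i$ is the projection to state $1$ followed by $\lambda_i$, and $\vphi_i$ is
the projection to state $3$ followed by $\mu_i$. (The signs chosen in forming total
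complexes affect these data only by an isomorphism which is $\pm1$ on each homogeneous
summand.) Let $\cC'$ be the part of $\Symb(S)$ on the simple symbols. A letter of state
$1$ in $\cA(\cC')$ expands into the states $1$, $2$, $3$, and comparison with (1.2) gives
$\cA(\cC')=\cA_\cH$.

For $x=(X,r)$ and $y=(Y,s)$ one has $H^{-n}F(x,y)=\CH_{\dim Y-s+r}(X\times_SY,n)$, which
vanishes for $n<0$ [Ha-1, (1.9)]. The unit $1_x$ is the class of the diagonal, up to the
signs just mentioned. By Main Theorem A and (1.6) we have a triangulated equivalence
\begin{equation}
\cD(S)\simeq\cT(\cA_\cH),\qquad x\mapsto h_x.\tag{3.1.a}
\end{equation}

\sss{3.2}{\it Motivic sheaves.}\quad
Let $\DM(V)$ be the stable $\infty$-category of modules over the pull-back to $V$ of the
motivic cohomology spectrum $H\ZZ$. These categories have the six operations, with base
change, projection formula, localization, homotopy invariance and purity for smooth maps
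([Ay], [CD-1], [Sp]). Write $\ZZ\tw r=\ZZ(r)[2r]$ and $\omega_V=a^!\ZZ$, where $a$ is
the structure map. Thus $\omega_V=\ZZ\tw{\dim V}$ for smooth $V$. We write
$R\Gamma_W(V,L)$ for cohomology with supports in $W$. We need two standard facts.
\smallskip

(a) For a proper map $f$, the natural map
$L_1\boxtimes f_*L\to(1\times f)_*(L_1\boxtimes L)$ is an equivalence. Hence the
cohomology of $L_1\boxtimes f_*L$ on an open set, with supports in $W$, equals that of
$L_1\boxtimes L$ on the inverse image, with supports in the inverse image of $W$. This
follows from base change and the projection formula.
\smallskip

(b) Let $V$ be smooth and $W\subset V$ closed of codimension $\ge q$. Then
$R\Gamma_W(V,\ZZ\tw q)$ is concentrated in degree $0$, where it is the group of cycles
of codimension $q$ supported in $W$. This identification commutes with exterior
products, with projective push-forward, and with pull-back along maps of smooth
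varieties for which the inverse image of $W$ has codimension $\ge q$.
\smallskip

For (b), one reduces to a perfect field by spreading out over the prime field. The first
assertion follows by stratifying $W$, from purity and the values of motivic cohomology
in weights $\le0$. The compatibilities are identities in torsion-free groups, so they
can be checked with rational coefficients. They are then part of the comparison of
Borel--Moore motivic homology with Chow groups [Ji, \S3]; for exterior products one
restricts to the smooth loci of the cycles.

\sss{3.3}{\bf Lemma.}\quad{\it Let $U$ be smooth and $q\in\ZZ$. Let $W$ run over the
closed subsets of $U\times\square^m$ which meet every face in codimension $\ge q$. Then
the map forgetting supports,
$$\Tot\,\varinjlim_WR\Gamma_W(U\times\square^m,\ZZ\tw q)\longrightarrow
\Tot\,R\Gamma(U\times\square^m,\ZZ\tw q)\simeq R\Gamma(U,\ZZ\tw q),$$
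is a quasi-isomorphism.}

\Proof
Both sides vanish for $q<0$. Let $q\ge0$, and consider first the same map with simplices
in place of cubes. Over an infinite perfect field, Levine's theorem
[Le-2, Theorem 9.0.3] identifies it with the value on $U$ of the $q$-effective cover
$f_qE\to E$, where $E=H\ZZ\tw q$. This is an equivalence, because $H\ZZ$ is the zero
slice of the sphere spectrum [Le-2], and hence is effective.

Over a finite field, pass to the infinite $\ell$-extension and use the trace maps for
finite extensions. This shows that the cohomology of the cone is $\ell$-primary torsion
for every prime $\ell$, so it is zero. An arbitrary field is reduced to its prime field
by continuity.

Now use supports in $U\times\square^m\times\Delta^n$. By (3.2)(b) the source becomes the
double complex of cycles meeting all faces properly. Its edges $m=0$ and $n=0$ are
quasi-isomorphic to the total complex, by homotopy invariance and the moving lemma for
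translations; this is the comparison of cubical and simplicial cycle complexes in
[Le-1, \S4]. The same holds for the target by homotopy invariance. So the cubical
statement follows from the simplicial one.

\sss{3.4}{\it Products in cohomology with supports.}\quad
Let $\cP$ be the $\infty$-category of pairs $(V,L)$ with $L\in\DM(V)$. A morphism
$(V,L)\to(V',L')$ consists of $g:V'\to V$ and $g^*L\to L'$. Thus $\cP$ is the total
category of the cocartesian fibration classified by $\DM$. It is symmetric monoidal with
product $(V\times V',L\boxtimes L')$. Let $\cP'$ be the symmetric monoidal
$\infty$-category of triples $(V,L,W)$, with $W\subset V$ closed, whose morphisms satisfy
in addition $g^{-1}W\subset W'$.
\medskip

{\bf Lemma.}\quad{\it $(V,L,W)\mapsto R\Gamma_W(V,L)$ is a lax monoidal functor from
$\cP'$ to the derived $\infty$-category $D(\ZZ)$.}

\Proof
A right adjoint of a symmetric monoidal functor is lax symmetric monoidal
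[Lu, 7.3.2.7]. The triples in which $L$ is supported on $W$ form a full monoidal
subcategory $\cP''$. Its inclusion has the right adjoint which replaces $L$ by
$i_*i^!L$, for $i:W\to V$. Forgetting $W$ is a monoidal functor $\cP''\to\cP$. The unit
of $\DM(k)$ has endomorphism ring spectrum $\ZZ$, so there is a symmetric monoidal
functor $D(\ZZ)\to\DM(k)\to\cP$, whose right adjoint is $(V,L)\mapsto R\Gamma(V,L)$. Our
functor is the composite $\cP'\to\cP''\to\cP\to D(\ZZ)$.

\sss{3.5}{\it Letters as motivic sheaves.}\quad
Let $x=(X,r)$ be a simple symbol. Embed $\bar X$ in a projective space $P$, put
$P^\circ=P-(\bar X-X)$, and let $\iota:X\to P^\circ$ be the closed immersion. Define
objects of $\cP$ by
\begin{gather*}
x^-=(P^\circ,\iota_*\omega_X\tw{-r}),\qquad x^+=(P^\circ,\iota_*\ZZ\tw r),\qquad
x^0=x^1=x^+\boxtimes x^-,\\
x^2=(P^\circ,\omega_{P^\circ}),\qquad x^3=x^4=(P,\omega_P),\qquad
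x^5=(\Spec k,a_*\omega_P),
\end{gather*}
and let $x^6$ be the unit $(\Spec k,\ZZ)$. There is a zigzag
\begin{equation}
x^0\leftarrow x^1\to x^2\leftarrow x^3\to x^4\leftarrow x^5\to x^6.\tag{3.5.a}
\end{equation}
The arrows $x^1\to x^0$ and $x^3\to x^4$ are identities. The arrow $x^1\to x^2$ is
restriction to the diagonal, followed by the counit $\iota_*\omega_X\to\omega_{P^\circ}$.
The arrow $x^3\to x^2$ is restriction to $P^\circ$. The two arrows from $x^5$ are the
counits $a^*a_*\omega_P\to\omega_P$ and $a_*a^!\ZZ\to\ZZ$. We use $P$ instead of $\bar X$
so that no K\"unneth formula for dualizing objects of singular varieties is needed.

We shall also let a word end with an arbitrary motive over $S$. Put
$M_x=p_*\ZZ\tw r\in\DM_c(S)$. Let $Q$ be the simplicial set obtained from a small model
of $\DM_c(S)$ by attaching, for each $x$, two new vertices and two edges
$M_x\to x^\flat\leftarrow x^+$. Map $Q$ to $\cP$ by $N\mapsto(S,N)$ and
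$x^\flat\mapsto(X,\ZZ\tw r)$, the two edges going to the counits for $p$ and $\iota$. Let
$\cE$ be the category of simplices of $Q$. It is an ordinary category, and it maps to $Q$
by taking the last vertex. The simplices of $\DM_c(S)$ form a subcategory $\cE_0$, and
$\cE_0\to\DM_c(S)$ is a localization of $\infty$-categories [Ci, 7.3.15].

Let $\cW$ be the strict monoidal category freely generated by $\cE$, by objects named
$x^-,x^1,\dots,x^5$, and by the arrows (3.5.a). Here $x^0$ means the string $x^+x^-$ and
$x^6$ the empty string.
\medskip

{\bf Lemma.}\quad{\it These data extend to a monoidal functor $\cW\to\cP$, which we write
$w\mapsto(\BV_w,L_w)$.}

\Proof
We may replace $\cP$ by an equivalent monoidal $\infty$-category which is a strict monoid
in simplicial sets [Lu, 4.1.8.7]. The functor is then defined on the free monoidal
category $\cW_0$ on $\cE$ and the objects $x^-$, $x^2$, $x^4$. A chain of arrows in $\cW$
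decomposes uniquely according to the letters of its first string. Therefore the nerve of
$\cW$ arises from that of $\cW_0$, as a simplicial monoid, by attaching one cone for each
of $x^1$, $x^3$, $x^5$. The base of the cone is the disjoint union of the undercategories
in $\cW_0$ of the two targets of that letter. Each undercategory has an initial object, so
the two given edges extend to the required cone in $\cP$.

\sss{3.6}{\it A strict model.}\quad
Let $\cG$ be the ordinary monoidal category of triples $(w,V,W)$, where $w\in\cW$, $V$ is
a scheme over $\BV_w$, and $W\subset V$ is closed. A morphism consists of an arrow
$w\to w'$ and a map $g:V'\to V$ over $\BV_{w'}\to\BV_w$ with $g^{-1}W\subset W'$.
Pull-back commutes with $\boxtimes$, so $(w,V,W)\mapsto(V,L_w|_V,W)$ is a monoidal functor
$\cG\to\cP'$. With (3.4) we get a lax monoidal functor $\cG\to D(\ZZ)$, that is, an algebra
over the planar coloured operad of $\cG$.

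By Hinich's rectification theorem, an algebra in $D(\ZZ)$ over a planar coloured operad in
sets is equivalent to a strict algebra in complexes. This is [Hi, Theorem 4.1.1], whose
hypothesis holds for such operads by [Hi, \S\S2.5, 2.6]. Thus we obtain complexes
$$\Gamma(w,V,W)\simeq R\Gamma_W(V,L_w|_V)$$
which form a strict functor on $\cG$, with strictly natural and associative exterior
products.

\sss{3.7}{\it The systems $\cB$ and $\tZ$.}\quad
We regard a word $w$ of height three in simple symbols as the string
$x_0^-x_1^{z_1}\cdots x_{n-1}^{z_{n-1}}x_n^+$ in $\cW$. Then $w\circ w'$ is the product of
strings, and (3.5.a) gives arrows $\lambda_i$ and $\mu_i$. Define joints, segments and the
closed sets $A_J\subset\BV_w$ exactly as in (3.1). Letters of state $4$ or $5$ impose no
condition. Put $\BU_J=\BV_w-A_J$.

Under each of the arrows, the new open sets refine the inverse images of the old ones.
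They are equal to these inverse images except in state $3$. There $\lambda_i$ splits a
segment $J$ into $J'$ and $J''$, with $A_J=A_{J'}\cap A_{J''}$, while $\mu_i$ enlarges one
$A_J$. By (0.2) and (3.6), the complexes
$$\cB(w)=\Tot\,\Gamma(w,\BU_\Lambda\times\square^m,\BU_\Lambda\times\square^m)$$
form a system of height three. Homotopy invariance and Mayer--Vietoris give
\begin{equation}
\cB(w)\simeq R\Gamma_{A_w}(\BV_w,L_w),\qquad A_w=\textstyle\bigcap_JA_J.\tag{3.7.a}
\end{equation}
All the maps $\lambda_i$ of $\cB$ are quasi-isomorphisms. This is trivial in state $1$, it
is excision in state $3$, and it is (3.2)(a) in state $5$.

Let $\bar w$ be the word of height two obtained by deleting the letters of state $4$ or
$5$. Then $V_{\bar w}$ is closed in $\BV_{\bar w}$, and the open sets of $w$ are pulled
back along the projection $\BV_w\to\BV_{\bar w}$. Call a closed subset of
$\BU_\Lambda\times\square^m$ {\it admissible} if it is the inverse image of a set which is
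admissible for $\bar w$ in the sense of (3.1).

Admissible sets are closed under finite unions, and under products because
$e(w\circ w')=e(w)+e(w')$. The inverse image of an admissible set under a face, a
degeneracy, a restriction, or one of the arrows $\lambda_i$, $\mu_i$ is contained in an
admissible set. This is immediate except for $\mu_i$ in state $3$. In that case, restrict
$W$ to the new open set and take its image under the projection along $P$. The image is
closed and satisfies the same dimension bounds, and its inverse image contains $W$.

Let $t_{\le0}$ denote the canonical truncation, which is a subcomplex compatible with
products. We obtain a system of height three
$$\tZ(w)=\Tot\,\varinjlim_{W\text{ admissible}}t_{\le0}
\Gamma(w,\BU_\Lambda\times\square^m,W),$$
and forgetting supports is a map of systems $\tZ\to\cB$.

\sss{3.8}{\bf Proposition.}\quad{\it There is a DG functor $c$ in the diagram
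$$\cA_\cH\longrightarrow\cA_\cZ\xleftarrow{\ c\ }\cA_{\tZ}\longrightarrow\cA_\cB$$
which is the identity on objects and a quasi-isomorphism on morphisms. The resulting map
$H^*\cA_\cH\to H^*\cA_\cB$ is bijective.}

\Proof
We first define maps $c_w:\tZ(w)\to\cZ(\bar w)$. Suppose that $w=\bar w$. Let
$V'\subset\BV_w$ be the product of the factors $X_i$ at the ends, $X_i\times X_i$ in
states $0$ and $1$, $P^\circ$ in state $2$, and $P$ in state $3$. It is a smooth closed
subvariety containing $V_w$, and $L_w$ is the direct image of $\omega_{V'}\tw{-e(w)}$. By
(3.2)(b), for admissible $W$ the complex $\Gamma(w,\BU_\Lambda\times\square^m,W)$ has
cohomology only in degree $0$, and this is the group of $(e(w)+m)$-cycles on $W$. The
projections $t_{\le0}\to H^0$ therefore define a quasi-isomorphism $c_w$.

For general $w$, again project each term to $H^0$. In state $5$ the map $\lambda_i$ is a
quasi-isomorphism for each admissible support, by (3.2)(a). So on $H^0$ we can apply
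$\mu_i\lambda_i^{-1}$ at each letter of state $4$, and $\mu_i$ at each letter of state
$5$. This reaches the word $\bar w$ and defines $c_w$.

The maps $c_w$ commute with products, with $\lambda_i$ and $\mu_i$ in state $1$, and with
$\lambda_i$ in state $3$. Indeed, operations at different letters commute, so it suffices
to check this when $w=\bar w$, and there it is (3.2)(b). The passage
$3\to4\leftarrow5\to6$ is by definition push-forward along $P$ in cohomology with
supports. So, again by (3.2)(b), the $c_w$ carry $\mu_i$ in state $3$ to the push-forward
of cycles. In state $5$ we have $c\lambda_i=c=c\mu_i$ by construction.

Define $c[u]=[c_wu]$ if $w$ has no letter of state $5$, and $c[u]=0$ otherwise. This is
multiplicative. It commutes with $d$ by the above; for a word with exactly one letter of
state $5$, the two surviving terms of $d[u]$ cancel.

Filter source and target by the number of letters. In a graded quotient of $\cA_{\tZ}$,
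the words having a letter of state $4$ or $5$ span a subcomplex killed by $c$. This
subcomplex is acyclic: the second filtration in the proof of (1.3) decomposes it into
cubes, each with one direction given by the quasi-isomorphisms $\lambda_i$ of state $5$.
On the quotient by this subcomplex, $c$ is a quasi-isomorphism, since each $c_w$ with
$w=\bar w$ is one. Hence $c$ is a quasi-isomorphism.

By (1.3), the cohomology of $\cA_\cH=\cA(\cC')$ and of $\cA_\cB$ is computed by the words
with two letters. So the last assertion concerns the maps
$$\cH(x,y)=\cZ(x,y)\xleftarrow{\ \sim\ }\tZ(x,y)\longrightarrow\cB(x,y).$$
For $x=(X,r)$ and $y=(Y,s)$, the right-hand arrow is a quasi-isomorphism by (3.3), applied
to $X\times Y$ and to $X\times Y-X\times_SY$ with $q=\dim X-r+s$.

\section{The comparison with Voevodsky's motives.}

\sss{4.1}{\it The functor $\Psi$.}\quad
In the definition of $\cB(w)$, replace the final letter $x_n^+$ by any object
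$\varepsilon$ of $\cE$. Its scheme is $S$, or some $X$, or some $P^\circ\supset X$, so the
definition of $A_J$ still makes sense. The formulas of (1.2) define an $\cA_\cB$-module
$\cA_\cB(-,\varepsilon)$, strictly functorial in $\varepsilon$. For $\varepsilon=y^+$ it is
the module $h_y$. Formula (3.7.a) and the proof of (1.3) apply without change, so
$\cB(x,\varepsilon)\to\cA_\cB(x,\varepsilon)$ is a quasi-isomorphism.

Let $\varepsilon\in\cE_0$ have last vertex $N\in\DM_c(S)$. Let $\gamma:X\to X\times S$ be
the graph of $p$. By purity, $\omega_X\boxtimes N=pr_S^!N$. Hence, naturally in $N$,
\begin{equation}
\cB(x,\varepsilon)\simeq R\Gamma(X,\gamma^!pr_S^!N\tw{-r})
=R\Gamma(X,p^!N\tw{-r})=R\Hom(M_x,N).\tag{4.1.a}
\end{equation}
Thus $\varepsilon\mapsto\cA_\cB(-,\varepsilon)$ inverts the arrows of $\cE_0$ which become
invertible in $\DM_c(S)$. It therefore descends to a functor $\DM_c(S)\to D(\cA_\cB)$.
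Using restriction of modules along the DG functors of (3.8), we define
$$\Psi:\DM_c(S)\to D(\cA_\cB)\to D(\cA_{\tZ})\xleftarrow{\ \sim\ }D(\cA_\cZ)
\to D(\cA_\cH).$$
Restriction does not change the underlying complexes, so $\Psi(N)(x)\simeq R\Hom(M_x,N)$.
In particular $\Psi$ is exact.

By (3.2)(a), the edges $M_y\to y^\flat\leftarrow y^+$ induce quasi-isomorphisms on
$\cB(x,-)$. So the $\cA_\cB$-module attached to $M_y$ is isomorphic to $h_y$. The diagram of
(3.8), with second variable $y$, now gives an isomorphism
\begin{equation}
h_y\xrightarrow{\ \sim\ }\Psi(M_y)\qquad\text{in }D(\cA_\cH).\tag{4.1.b}
\end{equation}

\sss{4.2}{\bf Proof of Main Theorem B (I).}\quad
Let $N=M_y[n]$. Consider the maps
$$\Hom(M_x,N)\xrightarrow{\ \Psi\ }\Hom(h_x,\Psi N)\xrightarrow{\ \sim\ }H^0\Psi(N)(x)
\xrightarrow{\ \sim\ }\Hom(M_x,N),$$
given by (4.1.b), (0.3) and (4.1.a). By naturality in $N$, their composite is
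$f\mapsto f\circ\upsilon$, where $\upsilon\in\End(M_x)$ is the image of $1_x$. We show that
$\upsilon$ is invertible. The twist plays no role, so let $r=0$.

Let $\delta$ be the diagonal embedding of $X$, with image $\Delta$. Since
$1_x=\pm[\Delta]$, the element $\upsilon$ is the image of $\pm[\Delta]$ under
$$H^0_\Delta(X\times X,pr_2^!\ZZ)\to H^0_{X\times_SX}(X\times X,pr_2^!\ZZ)\cong\End(M_x).$$
An element of the first group is a map $\delta_!\ZZ\to pr_2^!\ZZ$, adjoint to an
endomorphism $t$ of $\ZZ_X$. With $\pi=1\times p:X\times X\to X\times S$, its image is given
by
$$\gamma_!\ZZ=\pi_!\delta_!\ZZ\to\pi_!pr_2^!\ZZ\xrightarrow{\ \sim\ }pr_S^!p_!\ZZ,$$
where the last arrow is the exchange map. By the definition of the exchange map, this
composite is adjoint to $p_!(t)$. For the class $\pm[\Delta]$, the endomorphism $t$ is
$\pm1$ on each component of $X$. So $\upsilon$ is invertible.

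Hence $\Psi$ is bijective on all the groups $\Hom(M_x,M_y[n])$. It is therefore an
equivalence from the triangulated subcategory generated by the $M_x$ onto $\cT(\cA_\cH)$.
Composing its inverse with (3.1.a), we obtain a fully faithful triangulated functor
$\cD(S)\to\DM_c(S)$ which sends $x[-2r]$ to $p_*\ZZ(r)$.

\sss{4.3}{\bf Proof of Main Theorem B (II) and (III).}\quad
For (II) we use only the following condition, which holds in characteristic zero by
Hironaka's theorem.
\smallskip

(Res)\quad Every integral quasi-projective $k$-scheme admits a projective birational
morphism from a smooth variety.
\smallskip

The image of $\cD(S)$ is generated by objects $p_*\ZZ(r)=p_!\ZZ(r)$. Conversely, we show by
induction on $\dim T$ that $f_!\ZZ(r)$ lies in the image for every $f:T\to S$. By the
localization triangle and the induction hypothesis, the assertions for $T$ and for a dense
open subset of $T_{\rm red}$ are equivalent. So we may assume that $T$ is integral, and
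replace it by any variety birational to it over $S$. Taking a closure in some
$S\times\mathbb P^N$ and applying (Res), we reach a smooth variety projective over $S$, as
required. Finally, $\DM_c(S)$ is the thick subcategory generated by the $f_!\ZZ(r)$ with $f$
smooth, and it is idempotent complete. This proves (II).

Let $k$ be perfect of characteristic $p$. By (I) and compactness, the functor
$\cD(S)[1/p]\to\DM_c(S,\ZZ[1/p])$ is fully faithful. Cisinski and D\'eglise identify the
target with the category of constructible cdh-motives, and prove that it is generated as a
thick subcategory by the objects $f_*\ZZ[1/p](r)$, with $f:X\to S$ projective and $X$ regular
[CD-2, Theorem 5.1, Proposition 7.2]. Such $X$ are smooth because $k$ is perfect. This proves
(III).
\medskip

{\it Remark.}\quad If $k'/k$ is a finite inseparable extension and $S=\Spec k'$, no non-empty
smooth $k$-variety maps to $S$. Then $\cD(S)=0$, so (III) fails over every imperfect field.

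\sss{4.4}{\bf Corollary.}\quad{\it Suppose that $k$ satisfies {\rm(Res)}, for example that it
has characteristic zero. Then the subcategories $\cD(S)\subset\DM(S)$ are stable under $f^*$,
$f_*$, $f_!$, $f^!$, tensor product and internal Hom. In particular, every quasi-projective
$f:T\to S$ has a cohomological motive $f_*\ZZ$ and a motive with compact supports $f_!\ZZ$ in
$\cD(S)$.}

\Proof
By (4.3), $\cD(S)$ is generated by the objects $f_!\ZZ(r)$. Base change and the projection
formula give stability under $f^*$, $f_!$ and $\ts$. Let $\BD=\mathcal Hom(-,\omega_S)$. For
$x=(X,r)$ we have $\BD M_x=p_*\ZZ\tw{\dim X-r}$, and $M_x\to\BD\BD M_x$ is an isomorphism. So
$\BD$ preserves $\cD(S)$ and is an involution on it. The remaining cases follow from the
formulas $f_*\BD=\BD f_!$, $f^!\BD=\BD f^*$ and $\mathcal Hom(M,\BD N)=\BD(M\ts N)$.
\bigskip

{\bf References.}
\smallskip

{\small
\noindent[Ay] Ayoub, J.: Les six op\'erations de Grothendieck et le formalisme des cycles
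\'evanescents dans le monde motivique I, II, Ast\'erisque 314, 315 (2007).

\noindent[Ba] Bacard, H. V.: Segal enriched categories I, arXiv:1009.3673.

\noindent[Blo] Bloch, S.: Algebraic cycles and the Beilinson conjectures, Contemp. Math. 58
(1986), 65--79.

\noindent[BK] Bondal, A. I. and Kapranov, M. M.: Enhanced triangulated categories, Math. USSR
Sbornik 70 (1991), 93--107.

\noindent[Bo] Bondarko, M. V.: Differential graded motives: weight complex, weight filtrations
and spectral sequences for realizations; Voevodsky versus Hanamura, J. Inst. Math. Jussieu 8
(2009), 39--97.

\noindent[Ci] Cisinski, D.-C.: Higher Categories and Homotopical Algebra, Cambridge University
Press, 2019.

\noindent[CD-1] Cisinski, D.-C. and D\'eglise, F.: Triangulated Categories of Mixed Motives,
Springer, 2019.

\noindent[CD-2] Cisinski, D.-C. and D\'eglise, F.: Integral mixed motives in equal
characteristic, Doc. Math., Extra Volume Merkurjev (2015), 145--194.

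\noindent[CH] Corti, A. and Hanamura, M.: Motivic decomposition and intersection Chow groups I,
Duke Math. J. 103 (2000), 459--522.

\noindent[Fu] Fulton, W.: Intersection Theory, Springer, 1984.

\noindent[GL] Geisser, T. and Levine, M.: The Bloch--Kato conjecture and a theorem of
Suslin--Voevodsky, J. reine angew. Math. 530 (2001), 55--103.

\noindent[Ha-1] Hanamura, M.: Quasi DG categories and mixed motivic sheaves, arXiv:1401.0144.

\noindent[Ha-2] Hanamura, M.: Cycle theory of relative correspondences, arXiv:1401.0141.

\noindent[Hi] Hinich, V.: Rectification of algebras and modules, Doc. Math. 20 (2015), 879--926.

\noindent[Ji] Jin, F.: Borel--Moore motivic homology and weight structure on mixed motives,
Math. Z. 283 (2016), 1149--1183.

\noindent[Lei] Leinster, T.: Homotopy algebras for operads, arXiv:math/0002180.

\noindent[Le-1] Levine, M.: Bloch's higher Chow groups revisited, Ast\'erisque 226 (1994),
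235--320.

\noindent[Le-2] Levine, M.: The homotopy coniveau tower, J. Topology 1 (2008), 217--267.

\noindent[Le-3] Levine, M.: Smooth motives, arXiv:0807.2265.

\noindent[Lu] Lurie, J.: Higher Algebra, version of September 2017.

\noindent[Rep] Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\noindent[RZ] Rivera, M. and Zeinalian, M.: Cubical rigidification, the cobar construction, and
the based loop space, arXiv:1612.04801.

\noindent[Sp] Spitzweck, M.: A commutative $\mathbb P^1$-spectrum representing motivic
cohomology over Dedekind domains, M\'em. Soc. Math. France 157 (2018).
\par}

\end{document}
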